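\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Cluster estimates for the Landau Hamiltonian]{A short proof of the sharp cluster estimates for the Landau Hamiltonian with $L^p$ potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cuenin's sharp bound for the spectral clusters of the Landau Hamiltonian with a complex $L^p$ potential, in all even dimensions and including the endpoint exponents. It rests on Mehler's formula for short times, one application of van der Corput's lemma and one complex interpolation. No spectral projection bound or microlocal estimate is assumed.
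\end{abstract}

\maketitle

\section{Introduction}

A charged particle in $\R^d$, $d=2n$, subject to a constant magnetic field of full rank and unit strength, is described by the Landau Hamiltonian
\[
H_0=\sum_{j=1}^n\Bigl(-\I\partial_{x_j}+\frac{y_j}{2}\Bigr)^2+\Bigl(-\I\partial_{y_j}-\frac{x_j}{2}\Bigr)^2 .
\]
Its spectrum consists of the infinitely degenerate eigenvalues $\lambda_k=2k+n$, $k\in\N_0$. Adding a potential $V$, which may be complex, spreads each of them into a cluster. The question is how far the spectrum of $H=H_0+V$ in the strip
\[
\Lambda_k=\{z\in\C:|\re z-\lambda_k|\le1\}
\]
can be from $\lambda_k$ when $k$ is large.

For $d=2$ and real $V$, Korotyaev and Pushnitski \cite{KP} obtained the answer $O(\lambda_k^{-1/2})$ for smooth compactly supported potentials, and Pushnitski, Raikov and Villegas-Blas \cite{PRV} extended it to short-range ones. Cuenin \cite[Theorem~2.1]{C} found the optimal bound in terms of a Lebesgue norm of $V$, in every even dimension. His proof passes through a resolvent estimate that has three substantial inputs: the spectral projection bounds of Koch and Ricci \cite{KR}, the dispersive estimates of Koch and Tataru \cite{KT1,KT2}, on which \cite{KR} also depends, and an endpoint estimate of Cuenin and Kenig \cite{CK}. Away from the critical exponent, the projection bounds had been derived earlier from estimates for Laguerre functions \cite{RRT,SZ}.

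The work closest in method to ours is that of Jeong, Lee and Ryu \cite{JLR}, who prove sharp $L^p$--$L^q$ projection bounds using Mehler's formula and van der Corput's lemma. They integrate the propagator over a full period and decompose dyadically both at $t=0$ and at $t=\pi/2$, where the phase degenerates. The critical exponent is then reached through off-diagonal $TT^*$ bounds, Bourgain's summation argument and real interpolation. Their resolvent theorem gives a uniform bound for $d\ge4$, without the decay in $k$ needed here.

This note proves Cuenin's theorem directly, by means of two observations. First, for $t\le1$ a change of variable makes the phase in Mehler's formula uniformly convex (Lemma~\ref{lem}). There is then no need to locate stationary points or to decompose dyadically, and one interpolation treats the critical and noncritical exponents together. Second, the Fej\'er mean of the propagator over $0\le t\le1$ equals the resolvent up to an error that is dominated by the imaginary parts of two such means. Longer times and a separate projection bound are therefore unnecessary.

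Several ideas are borrowed. The interpolation is modelled on the proofs of the Stein--Tomas theorem \cite[Chapter~IX]{S} and of the uniform Sobolev inequalities \cite{KRS}. Controlling spectral projections by short-time averages is standard on compact manifolds \cite{So}, as is splitting the resolvent into a short-time part and a spectral multiplier \cite{BSSY,C2}. The Birman--Schwinger reduction follows \cite{KP,C}, and the two eigenfunctions that show sharpness are those of \cite{KR}.

We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on $d$ and the Lebesgue exponents unless stated otherwise, and $a\approx b$ for $a\lesssim b\lesssim a$. The $L^p\to L^q$ operator norm is $\|\cdot\|_{p\to q}$, without subscript if $p=q=2$. We put $R_0(z)=(H_0-z)^{-1}$ and $\delta(z)=\dist(z,\sigma(H_0))$, and $P_k$ is the eigenprojection of $H_0$ for $\lambda_k$. Points of $\R^d$ are written $w=x+\I y\in\C^n$.

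\section{Spectral cluster estimates in even dimensions}

Let $V\in L^r(\R^d)$, $n\le r\le\infty$, and factor $V=UW^2$ with $W=|V|^{1/2}$ and $|U|=1$. Let $h_0$ be the quadratic form of $H_0$ and $\mathcal Q$ its domain. As in \cite{C}, $H$ is defined by sectorial forms: it is the operator associated with
\begin{equation}\label{form}
h[u]=h_0[u]+\int V|u|^2,\qquad u\in X:=\{u\in\mathcal Q:Wu\in L^2\}.
\end{equation}
If $r>1$, the diamagnetic and Sobolev inequalities show that $V$ has relative form bound zero, so that $X=\mathcal Q$ and $h$ is closed and sectorial. In the one remaining case, $d=2$ and $r=1$, the form need not be semibounded. There the theorem refers to all $V$ for which \eqref{form} does define $H$, that is, for which $h$ is closed and sectorial.

\begin{theorem}[Cuenin]\label{thm}
Let $d=2n$, $r\in[d/2,\infty]$ and
\[
\nu(r)=\begin{cases}
\frac{d}{2r}-1,&\frac d2\le r\le\frac{d+1}2,\\[2pt]
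-\frac1{2r},&\frac{d+1}2\le r\le\infty.
\end{cases}
\]
For each $V\in L^r(\R^d)$ there is $K\in\N$ such that
\begin{equation}\label{upper}
\delta(z)\lesssim\|V\|_r\,\lambda_k^{\nu(r)}\qquad\text{for all }k\ge K\text{ and }z\in\sigma(H)\cap\Lambda_k.
\end{equation}
Conversely, there is $\varepsilon_0=\varepsilon_0(d,r)>0$ such that for every $k\ge1$ and $0<\varepsilon\le\varepsilon_0$ one can find a bounded, compactly supported $V\le0$ and a real $z\in\sigma(H)$ with
\begin{equation}\label{lower}
\lambda_k-z\approx\|V\|_r\,\lambda_k^{\nu(r)}=\varepsilon.
\end{equation}
\end{theorem}

For $d/2<r<\infty$ and large $k$, the choice $\varepsilon=\lambda_k^{\nu(r)}$ gives examples with $\|V\|_r=1$. We deduce the theorem from the following resolvent bound, which corresponds to \cite[Proposition~2.2]{C}.

\begin{proposition}\label{prop}
Let $n\le r<\infty$, $r>1$ and $q=2r'$. If $\re z\ge1$ and $z\notin\sigma(H_0)$, then
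\[
\|R_0(z)\|_{q'\to q}\lesssim\bigl(1+\delta(z)^{-1}\bigr)(\re z)^{\nu(r)}.
\]
\end{proposition}

Its proof uses four classical facts.

\smallskip
\noindent\emph{Mehler's formula} (\cite{T}; see also \cite[Section~2.1]{JLR}). For $0<t<\pi$ the kernel of $\e^{-\I tH_0}$ is
\begin{equation}\label{mehler}
(4\pi\I\sin t)^{-n}\exp\Bigl(\frac\I4|w-w'|^2\cot t+\frac\I2\im(w\cdot\overline{w'})\Bigr).
\end{equation}

\noindent\emph{The diamagnetic inequality.} For $\lambda>0$ one has $|R_0(-\lambda)f|\le(\lambda-\Delta)^{-1}|f|$ pointwise. For $q,r$ as in the proposition, scaling and the Sobolev embedding $H^1\subset L^q$ thus give
\begin{equation}\label{sobolev}
\|R_0(-\lambda)\|_{q'\to q}\lesssim\lambda^{n/r-1}\le\lambda^{\nu(r)},\qquad\lambda\ge1.
\end{equation}

\noindent\emph{Van der Corput's lemma} \cite[Chapter~VIII, \S1.2]{S}. If $\psi$ is real and smooth and $\psi''\ge M>0$ on an interval $J$, then $|\int_J\e^{\I\psi}|\le8M^{-1/2}$.

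\smallskip
\noindent\emph{Stein's interpolation theorem} \cite[Chapter~V, \S4]{SW}. Let $T_\zeta$ be an entire family of bounded operators on $L^2$, uniformly bounded for $0\le\re\zeta\le r$. If $\|T_\zeta\|\le M_0$ for $\re\zeta=0$ and $\|T_\zeta\|_{1\to\infty}\le M_1$ for $\re\zeta=r$, then $\|T_1\|_{q'\to q}\le M_0^{1-1/r}M_1^{1/r}$.

\smallskip
The only estimate with a stationary phase is the following.

\begin{lemma}\label{lem}
Let $\lambda\ge1$, $s\ge0$, $\gamma\in\R$ and $0\le\alpha\le1/2$. For every interval $I\subset[1/\lambda,1]$,
\[
\Bigl|\int_It^{\alpha-1+\I\gamma}\,\e^{\I(\lambda t+s\cot t)}\rd t\Bigr|\le(16+2|\gamma|)\,\lambda^{-\alpha}.
\]
\end{lemma}

\begin{proof}
The integrand has modulus at most $\lambda^{1-\alpha}$, so the part of $I$ where $\lambda t\le2|\gamma|$ contributes at most $2|\gamma|\lambda^{-\alpha}$. On the rest, use the variable $\tau$ with $\mathrm d\tau=t^{\alpha-1}\mathrm dt$. The integral becomes $\int\e^{\I\psi}\rd\tau$ with $\psi=\lambda t+\gamma\log t+s\cot t$. Since $\partial_\tau=t^{1-\alpha}\partial_t$,
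\[
\partial_\tau^2\psi=t^{-2\alpha}\Bigl((1-\alpha)\lambda t-\alpha\gamma+\frac{st}{\sin^2t}\,(2t\cot t-1+\alpha)\Bigr).
\]
The term containing $s$ is nonnegative, because $t\cot t\ge\cos t>1/2$ on $(0,1]$. Also $(1-\alpha)\lambda t-\alpha\gamma\ge(\lambda t-|\gamma|)/2\ge\lambda t/4$. Hence $\partial_\tau^2\psi\ge\lambda t^{1-2\alpha}/4\ge\lambda^{2\alpha}/4$, and van der Corput's lemma gives the bound $16\lambda^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
We use two elementary remarks. A bound for $\int_Jf(t)\rd t$ that holds for all subintervals $J\subset I$ also holds for $\int_Ia(t)f(t)\rd t$ if $a:I\to[0,1]$ is monotone, since $a=\int_0^1\mathbf 1_{\{a>b\}}\rd b$. Next, if $g$ is bounded on $\sigma(H_0)$, then
\begin{equation}\label{dom}
|m|\le g\ \text{ on }\sigma(H_0)\quad\Longrightarrow\quad\|m(H_0)\|_{q'\to q}\le\|g(H_0)\|_{q'\to q},
\end{equation}
since $|\langle m(H_0)u,v\rangle|^2\le\langle g(H_0)u,u\rangle\langle g(H_0)v,v\rangle$ by the Cauchy--Schwarz inequality.

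\smallskip
1. We show that for $\lambda\ge1$ and every interval $I\subset[0,1]$,
\begin{equation}\label{short}
\Bigl\|\int_I\e^{\I t(\lambda-H_0)}\rd t\Bigr\|_{q'\to q}\lesssim\lambda^{\nu(r)}.
\end{equation}
For $I\subset[0,1/\lambda]$ this follows from \eqref{sobolev} and \eqref{dom}, because
\[
\Bigl|\int_I\e^{\I t(\lambda-\mu)}\rd t\Bigr|\le\min\Bigl(\frac1\lambda,\frac2{|\lambda-\mu|}\Bigr)\le\frac4{\mu+\lambda},\qquad\mu\ge0.
\]
So let $I\subset[1/\lambda,1]$, and set
\[
T_\zeta=\zeta\,\e^{\zeta^2-1}\int_It^{\zeta-1}\e^{\I t(\lambda-H_0)}\rd t .
\]
This family is entire and bounded on the strip $0\le\re\zeta\le r$, and $T_1$ is the operator in \eqref{short}.

Let $\zeta=\I\gamma$. For all real $\xi$ we have
\[
\Bigl|\gamma\int_It^{\I\gamma-1}\e^{\I t\xi}\rd t\Bigr|\le3+|\gamma|(3+|\gamma|).
\]
To see this, integrate by parts once, taking the primitive of $t^{\I\gamma-1}$ where $t|\xi|\le1$ and that of $\e^{\I t\xi}$ where $t|\xi|\ge1$. The factor $\e^{\zeta^2}$ absorbs the growth in $\gamma$, so $\|T_{\I\gamma}\|\lesssim1$ by the spectral theorem.

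Let $\zeta=r+\I\gamma$ and $\alpha=\min(r-n,1/2)$. By \eqref{mehler}, the kernel of $T_\zeta$ has modulus
\[
\frac{|\zeta\,\e^{\zeta^2-1}|}{(4\pi)^n}\,\Bigl|\int_I\Bigl[t^{r-n-\alpha}\Bigl(\frac t{\sin t}\Bigr)^n\Bigr]\,t^{\alpha-1+\I\gamma}\,\e^{\I(\lambda t+s\cot t)}\rd t\Bigr|,\qquad s=\frac{|w-w'|^2}4.
\]
The factor in square brackets is positive, increasing and bounded on $(0,1]$. Lemma~\ref{lem} therefore gives $\|T_{r+\I\gamma}\|_{1\to\infty}\lesssim\lambda^{-\alpha}$. As $-\alpha/r=\nu(r)$, Stein's theorem yields \eqref{short}.

\smallskip
2. We pass to the resolvent. By taking adjoints we may assume $\im z\ge0$. Put $\lambda=\re z$ and
\[
F(\omega)=\I\int_0^1(1-t)\,\e^{-\I t\omega}\rd t=\frac1\omega+\I\,\frac{1-\e^{-\I\omega}}{\omega^2}.
\]
Since the weight $(1-t)\e^{-t\im z}$ is monotone, \eqref{short} gives
\begin{equation}\label{fejer}
\|F(H_0-z)\|_{q'\to q}\lesssim\lambda^{\nu(r)}.
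\end{equation}
This bound does not require $z\notin\sigma(H_0)$. For real $\xi$ let
\[
g(\xi)=\im\bigl(F(\xi)+F(\xi-\pi)\bigr)=\frac{1-\cos\xi}{\xi^2}+\frac{1+\cos\xi}{(\xi-\pi)^2}\ge\frac2{(|\xi|+\pi)^2}.
\]
Applying \eqref{fejer} and its adjoint at the points $\lambda$ and $\lambda+\pi$, we get $\|g(H_0-\lambda)\|_{q'\to q}\lesssim\lambda^{\nu(r)}$. If $\mu\in\sigma(H_0)$ and $\omega=\mu-z$, then $\im\omega\le0$ and $|\omega|\ge\delta(z)$, so
\[
\Bigl|\frac1\omega-F(\omega)\Bigr|\le\min\Bigl(\frac1{|\omega|},\frac2{|\omega|^2}\Bigr)\lesssim\frac{1+\delta(z)^{-1}}{(|\omega|+\pi)^2}\le\bigl(1+\delta(z)^{-1}\bigr)\,g(\mu-\lambda).
\]
By \eqref{dom}, $\|R_0(z)-F(H_0-z)\|_{q'\to q}\lesssim(1+\delta(z)^{-1})\lambda^{\nu(r)}$. Adding \eqref{fejer} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
1. We begin with \eqref{upper}. For $r=\infty$ a Neumann series gives $\delta(z)\le\|V\|_\infty$ on $\sigma(H)$. The case $r=1$ is treated in Section~\ref{sec:L1}, so let $1<r<\infty$. For $k\ge1$ set
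\[
\eta_k(W)=\sup_{z\in\Lambda_k\setminus\{\lambda_k\}}\frac{\|WR_0(z)W\|}{1+\delta(z)^{-1}}.
\]
Proposition~\ref{prop} and H\"older's inequality give
\begin{equation}\label{eta}
\eta_k(W)\lesssim\|V\|_r\,\lambda_k^{\nu(r)}.
\end{equation}
Moreover $\eta_k(W)\to0$ as $k\to\infty$. For $r>n$ this is clear, since $\nu(r)<0$. For $r=n$, the truncation $W_N=\min(W,N)$ lies in $L^{2n+1}$, so $\eta_k(W_N)\to0$ for fixed $N$. The proposition also gives
\begin{equation}\label{trunc}
\eta_k(W)\le\eta_k(W_N)+C\|W\|_{2n}\|W-W_N\|_{2n},
\end{equation}
and the last term tends to zero as $N\to\infty$, independently of $k$.

Choose $K$ with $\eta_k(W)\le1/2$ for $k\ge K$, and let $z\in\sigma(H)\cap\Lambda_k$, $z\ne\lambda_k$. Then $\|WR_0(z)W\|\ge1$, for otherwise
\[
R_0(z)-R_0(z)W\bigl(1+UWR_0(z)W\bigr)^{-1}UWR_0(z)
\]
would be a bounded inverse of $H-z:\mathcal Q\to\mathcal Q^*$. Thus $1\le\eta_k(W)(1+\delta(z)^{-1})$, whence $\delta(z)\le2\eta_k(W)$. Now \eqref{upper} follows from \eqref{eta}.

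\smallskip
2. For \eqref{lower}, let $r\in[n,\infty]$ be arbitrary and put $r_0=n+1/2$. We take $V=-W^2=-b\mathbf 1_E$, where $b>0$ is fixed by $\|V\|_r\lambda_k^{\nu(r)}=\varepsilon$. We shall choose the bounded set $E$ and a function $\varphi\ne0$ in the range of $P_k$ so that
\begin{equation}\label{test}
\|V\|_{r_0}\lambda_k^{\nu(r_0)}\approx\varepsilon,\qquad\|W\varphi\|_2^2\gtrsim\varepsilon\|\varphi\|_2^2.
\end{equation}
Both choices of $\varphi$ below are standard eigenfunctions \cite{T,KR}.

If $r\ge r_0$, let $\varphi=\overline w_1^{\,k}\e^{-|w|^2/4}$. Under the probability density proportional to $|\varphi|^2$, the variable $s=|w_1|^2/2$ has density $s^k\e^{-s}/k!$, with mean and variance $k+1$, and $\tilde w=(w_2,\dots,w_n)$ is an independent standard Gaussian in $\R^{d-2}$. By Chebyshev's inequality,
\[
E=\bigl\{w:|s-k-1|\le2\sqrt{k+1},\ |\tilde w|\le1\bigr\}
\]
has probability $\gtrsim1$. Its volume is $\approx k^{1/2}$, so $b\approx\varepsilon$ and \eqref{test} holds.

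If $r<r_0$, let $E=\{|w|\le k^{-1/2}\}$, so that $|E|\approx k^{-n}$ and $b\approx\varepsilon k$. Take the Laguerre function
\[
\varphi=\e^{-|w|^2/4}\sum_{j=0}^k\binom{k+n-1}{k-j}\frac{(-|w|^2/2)^j}{j!}.
\]
It satisfies $\|\varphi\|_2^2=(2\pi)^nN_k$, where $N_k=\binom{k+n-1}k\approx k^{n-1}$. Since $\binom{k+n-1}{k-j}\le k^jN_k$, on $E$ the sum is at least $N_k(1-\sum_{j\ge1}2^{-j}/j!)=(2-\sqrt\e)N_k$. Hence $\|W\varphi\|_2^2\gtrsim\varepsilon k^{1-n}N_k^2\approx\varepsilon\|\varphi\|_2^2$, and \eqref{test} holds again.

\smallskip
3. For $0<\theta\le1$ consider the selfadjoint operator $B(\theta)=WR_0(\lambda_k-\theta)W$. By \eqref{test} and by \eqref{eta} with exponent $r_0$, there are constants $0<c\le C$ with
\[
\|WP_kW\|=\|WP_k\|^2\ge c\varepsilon,\qquad\|B(\theta)\|\le C\varepsilon/\theta.
\]
Each function $\theta\mapsto(\lambda_j-\lambda_k+\theta)^{-1}$ decreases on $(0,1]$, so
\[
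B(\theta)\ge B(1)+(\theta^{-1}-1)\,WP_kW.
\]
For $\varepsilon\le\varepsilon_0:=(c+C)^{-1}$ it follows that
\[
c\varepsilon/\theta-1\le\max\sigma(B(\theta))\le C\varepsilon/\theta.
\]
The middle term is continuous in $\theta$, so it equals $1$ for some $\theta\in[c\varepsilon/2,C\varepsilon]$. Put $z=\lambda_k-\theta$. Then $1$ lies in the spectrum of $WR_0(z)W$, and hence in that of $W^2R_0(z)$. Therefore $H-z=(1-W^2R_0(z))(H_0-z)$ is not invertible, which proves \eqref{lower}.
\end{proof}

\section{Integrable potentials in two dimensions}\label{sec:L1}

It remains to prove \eqref{upper} for $d=2$, $r=1$. The argument of \cite{C} does not apply here: the kernel of $R_0(z)$ has a logarithmic singularity, so the resolvent bound is false for $q=\infty$. We subtract the singularity and use the case $q=6$ of Proposition~\ref{prop}. The following statement implies \eqref{upper}, with constant $1$, when $V\ne0$; for $V=0$ there is nothing to prove.

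\begin{proposition}
Let $V\in L^1(\R^2)$ be such that the form \eqref{form} is closed and sectorial. Then $\delta(z)\to0$ as $k\to\infty$, uniformly for $z\in\sigma(H)\cap\Lambda_k$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $V$. Let $\lambda=\lambda_k$ be large, let $z\in\sigma(H)\cap\Lambda_k$ with $z\ne\lambda_k$, and put
\[
\kappa=z+\lambda,\qquad A=R_0(-\lambda),\qquad G=(H+\lambda)^{-1},\qquad D=R_0(z)-A=\kappa AR_0(z).
\]

1. Sectoriality gives $|\kappa|\lesssim\lambda$. The diamagnetic and Young inequalities give $\|A\|_{p\to s}\lesssim\lambda^{1/p-1/s-1}$ for $0\le1/p-1/s<1$. Insert these bounds and $\|R_0(z)\|_{6/5\to6}\lesssim(1+\delta(z)^{-1})\lambda^{-1/3}$ into $D=\kappa A^2+\kappa^2AR_0(z)A$. The result is
\[
\|D\|_{p\to p'}\lesssim\bigl(1+\delta(z)^{-1}\bigr)\lambda^{2/p-2},\qquad p\in\{1,6/5\}.
\]
Truncating $W\in L^2$ as in \eqref{trunc}, we obtain $\|WDW\|\le o(1)\,(1+\delta(z)^{-1})$ as $k\to\infty$, uniformly in $z$. So it suffices to show that $\|WDW\|\gtrsim1$.

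\smallskip
2. The space $X$ is complete in the norm $\|u\|_X^2=h_0[u]+\|Wu\|_2^2$. Since $h$ is closed, the open mapping theorem gives $\re h[u]+\lambda\|u\|_2^2\gtrsim\|u\|_X^2$, uniformly for large $\lambda$. By the Lax--Milgram theorem $G:X^*\to X$ is uniformly bounded, so $\|WGW\|\lesssim1$.

As $A$ maps $L^2$ into $\mathcal Q\cap L^\infty\subset X$, we have $G=A-GVA$ on $L^2$. The adjoint of the same identity for $\overline V$ is $G=A-AVG$. Together with $(1-\kappa A)R_0(z)=A$, the latter gives
\[
(H-z)G=1-\kappa G=(1-\kappa A)\bigl(1+\kappa R_0(z)VG\bigr).
\]
The left side is not invertible on $L^2$, whereas $1-\kappa A$ is. Thus $-1$ lies in the spectrum of the product of the bounded operators $\kappa R_0(z)W$ and $UWG$, taken in either order. Using $G=A-GVA$, we conclude that
\[
1\le\|\kappa WGR_0(z)W\|=\|(1-WGWU)\,WDW\|\lesssim\|WDW\|.\qedhere
\]
\end{proof}

\end{document}
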